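# The generalized Tu–Deng conjecture holds for all sufficiently large word lengths

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N=2^k-1$ and $G=\mathbb Z/N\mathbb Z$. Let $w(a)$ be the number of ones in the binary expansion of the representative of $a\in G$ in $\{0,\dots,N-1\}$. For a unit $u\in G$ and $t\in G$, put
$$\mathcal N(u,t)=\#\{a\in G:\ w(a)+w(ua+t)<k\}.$$

**Generalized Tu–Deng conjecture** (Tang, Carlet and Tang [13, Remark 2]; Jin, Liu, Wu and Zhang [8, Conjecture 3.3]). *For all $k\ge2$, all units $u$ and all $t$, we have $\mathcal N(u,t)\le 2^{k-1}$.*

The usual formulation counts pairs with $ua+b=t$, which only changes the sign of $u$.

**Previous results.** Flori and Cohen [6] proved the case $u=2^j$. The case $u=-2^j$ is the original conjecture of Tu and Deng [14]. Spiegelhofer and Wallner [11] proved it for almost all $t$. In 2026, after Cheng's proof [1] of Cusick's conjecture, it was proved in full by Liu, Luo and Xie [9], by Cusick [3], and by Yuan et al. [16]. Its equality cases are determined in [2, 16]. We use the following statement, in which $t=0$ is trivial.

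**Tu–Deng theorem** [3, 9, 16]. *$\mathcal N(-1,t)\le2^{k-1}$ for all $k\ge 2$ and all $t$.*

These results cover only the $2k$ multipliers $\pm2^j$. To my knowledge, the full conjecture was known only for finitely many small $k$, by computation. We prove it for all but finitely many $k$.

**Theorem 1.** *There are absolute constants $k_0$ and $c>0$ such that, for every $k\ge k_0$, every unit $u$ not of the form $\pm2^j$, and every $t$,*
$$\mathcal N(u,t)\le 2^k\Big(\frac12-\frac c{\sqrt k}\Big).$$
*Hence the generalized Tu–Deng conjecture holds for every $k\ge k_0$.*

The order $k^{-1/2}$ is best possible.

**Theorem 2.** *As $k\to\infty$, all but at most $\exp(k^{1/400})$ units $u$ satisfy, uniformly in $u$ and $t$,*
$$\mathcal N(u,t)=2^k\Big(\frac12-\frac{1+o(1)}{2\sqrt{\pi k}}\Big).$$

The constant $k_0$ is effective but very large, and I have not computed it. This paper does not settle the finitely many $k<k_0$.

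As an application, let $\alpha$ generate $\mathbb F_{2^k}^*$. The Boolean function on $\mathbb F_{2^k}^2$ with support $\{(\alpha^iy^u,y):y\ne0,\ 0\le i<2^{k-1}\}$ has optimal algebraic immunity $k$ if the conjecture holds ([8, Theorem 4.2]; see [15, Theorem 2]). This is now unconditional for every unit $u$ when $k\ge k_0$.

**Method.** We follow the idea of Heuberger, Kropf and Prodinger [7]: write addition as a probabilistic carry automaton, mark the statistic in its transition matrices, and extract a limit law. The automaton for multiplication by $u$ can have exponentially many states. We therefore use only the two-state addition automaton and apply it to the shifts $un$, whose complexity we measure by their signed digit weight.

A central limit theorem is not enough, because ties and skewness both contribute at order $k^{-1/2}$. We show that ties dominate. The comparison of these two effects follows the work of Spiegelhofer and Wallner [12] on $n+t$.

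## 2. Preliminaries

Throughout, $k$ is large, estimates are uniform in $u,t,\theta$, and $c$ denotes positive absolute constants. A quantity is *negligible* if it is $O_K(k^{-K})$ for every $K$. Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Digit positions lie in $\mathbb Z/k\mathbb Z$. Put
$$W=\lfloor k^{1/1000}\rfloor,\qquad V=W^7,\qquad \theta_0=k^{-1/2}\log^2k .$$

### Square waves

Let $\operatorname{sq}$ be the 1-periodic function equal to $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. Its mean-zero primitive is $\operatorname{tri}(x)=\|x\|-\frac14$. For odd $n$, their Fourier series give
$$\frac1{|n|}\sum_{l\bmod n}\operatorname{sq}\Big(x+\frac ln\Big)=\frac{\operatorname{sq}(nx)}n\ \text{ a.e.},\qquad \frac1{|n|}\sum_{l\bmod n}\operatorname{tri}\Big(x+\frac ln\Big)=\frac{\operatorname{tri}(nx)}{n^2}.\tag{1}$$

The Fejér mean of $\operatorname{sq}$ is $\operatorname{sq}_H(x)=\sum_{m\text{ odd},\,|m|\le H}A_me(mx)$, with $|A_m|\le 2/(\pi|m|)$. It satisfies $|\operatorname{sq}_H|\le1$ and $|\operatorname{sq}-\operatorname{sq}_H|\ll\min(1,1/(H\|2x\|))$. Its mean error on a coset of a finite subgroup of $\mathbb R/\mathbb Z$ of order at least $H$ is therefore $O(H^{-1}\log H)$.

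### Inversion

The numbers $X_j(a)=\operatorname{sq}(2^ja/N)$ are the digits of $a$ written as signs. Let $S_r(a)$ be their $r$-th elementary symmetric function, so that $S_1=k-2w$. For uniform $a\in G$, set
$$b=ua+t,\quad Z=\tfrac12\big(S_1(a)+S_1(b)\big),\quad f=e^{i\theta S_1/2},\quad \varphi(\theta)=\mathbb Ee^{i\theta Z}=\mathbb Ef(a)f(b).$$
Then $\mathcal N(u,t)=N\,\mathbb P(Z\ge1)$. Integrating the Dirichlet kernel $\sin((Z-\frac12)\theta)/\sin(\theta/2)$ gives
$$\mathbb P(Z\ge1)-\frac12=\frac1{2\pi}\int_0^\pi\big(\cot(\theta/2)\operatorname{Im}\varphi-\operatorname{Re}\varphi\big)\,d\theta.\tag{2}$$
The integrand is $O(k)$. Treating $\theta\le k^{-3}$ separately, we see that a uniform error $\eta$ in $\varphi$ costs $O(\eta\log k+k^{-2})$. From now on $0\le\theta\le\pi$.

### Signed digits

Let $\ell(n)$ be the least number of terms $\pm2^j$ with sum $n$ in $G$. It is subadditive and submultiplicative, and $\ell(n)\le1+\log_2|n|$ for nonzero integers $n$.

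Say that $n$ has a *change* at $j$ if its digits $n_j,n_{j-1}$ differ. Let $\operatorname{ch}(n)$ be the number of changes. The identity $n=2n-n$ (Booth recoding) gives
$$n=\sum_{j\text{ a change of }n}\pm2^j.\tag{3}$$
Define
$$T(n)=\frac1k\sum_je(2^jn/N),\qquad \mathcal E(n)=k\,(1-\operatorname{Re}T(n)).$$
Then
$$\sum_j\|2^jn/N\|\le\ell(n)\le\operatorname{ch}(n)\le\mathcal E(n),\qquad|\mathcal E(x+n)-\mathcal E(x)|\le7\ell(n).\tag{4}$$
Indeed, the first sum is subadditive and at most $1$ for $n=\pm2^j$. This gives the first and last inequalities. The second follows from (3). For the third, each change gives a rotation with $\|2^jn/N\|\ge\frac14$.

If $y\ne0$ and $qy=0$ with $1\le q\le2^V$, then $\|2^jy/N\|\ge2^{-V}$ for all $j$. All runs of digits of $y$ thus have length at most $V$, and
$$7\ell(y)\ge\operatorname{ch}(y)\ge k/V.\tag{5}$$

**Lemma 1.** *Suppose $\sum_i c_i2^{j_i}=0$ in $G$, where $c_i\in\mathbb Z$ and $\sum|c_i|<2^m$. Let $I$ be an arc of at most $k-m$ positions, preceded and followed by $m$ positions containing no $j_i$. Identify $I$ with an interval of integers. Then $\sum_{j_i\in I}c_i2^{j_i}=0$ in $\mathbb Z[1/2]$.*

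*Proof.* Rotate so that $I=[0,l)$ and all $j_i\in[0,k-m)$. The whole sum has absolute value below $N$, so it vanishes in $\mathbb Z$. The subsum over $I$ is then divisible by $2^{l+m}$ and smaller than $2^{l+m}$ in absolute value. ∎

The *$m$-clusters* of a collection of terms are the groups obtained by cutting the cycle at each gap of at least $m$ unoccupied positions. In the situation of Lemma 1, if such a gap exists, every $m$-cluster sums to zero.

### Four cases

Call $u$ *generic* if $\ell(qu)>W^2$ and $\ell(qu^{-1})>W^2$ for all $1\le q\le4^W$. Call $u$ *rational* if $qu=2^jp$ for some $j$ and some odd integers $p,q$ with $|p|,|q|\le2^V$.

Exchanging $a$ and $b$, or multiplying $b$ by a power of 2, preserves the law of $Z$. It therefore suffices to prove Theorem 1 in the following cases.

- **(A)** $u$ is generic.
- **(B)** $u$ is not rational, and $\ell(qu)\le W^2$ for some odd $q$ with $1\le q\le4^W$.
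- **(C)** $qu=p$ with $p,q$ odd and $|p|<q\le2^V$.
- **(D)** $u=\varepsilon+\delta$, where $\varepsilon=\pm1$ and $\delta$ has odd additive order $d$ with $3\le d\le2^V$.

## 3. The carry automaton

The addition $b=a+n$ in $G$ is described by
$$a_j+n_j+c_j=b_j+2c_{j+1}\qquad(j\in\mathbb Z/k\mathbb Z),$$
with carries $c_j\in\{0,1\}$. Every word $(a_j)$ gives exactly one solution, except the complement of $(n_j)$, which gives two. A uniform solution thus models $(a,a+n)$ up to $O(2^{-k})$ in total variation.

Position $j$ is *idle* if $c_j=n_j$. In that case $b_j=a_j$ and $c_{j+1}=c_j$. Otherwise it is *active*, and $b_j=1-a_j$, $c_{j+1}=a_j$.

Put $z=e^{-i\theta}$ and $\gamma(n)=\mathbb Ef(a+n)\overline{f(a)}$. Then
$$\gamma(n)=\operatorname{tr}(M_{n_0}\cdots M_{n_{k-1}})+O(2^{-k}),\qquad M_0=\begin{pmatrix}1&0\\ z/2&\bar z/2\end{pmatrix},\quad M_1=\begin{pmatrix}z/2&\bar z/2\\0&1\end{pmatrix}.$$
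Summing a geometric series shows that, up to a negligible error, $\gamma(1)$ equals $\lambda=z/(2-\bar z)$. We have $|\lambda|^{-2}=5-4\cos\theta$, and
$$\max(\tfrac13,e^{-\theta^2})\le|\lambda|\le e^{-\theta^2/10},\qquad1-\operatorname{Re}\lambda\ll\theta^2.$$
These matrices also appear in [3], and the factor $\lambda$ in [1, 4]. Part (a) below is a cyclic version of an estimate in [12].

**Lemma 2.**

(a) *$|\gamma(n)|\ll\exp(-c_0\theta^2\mathcal E(n))$, where $c_0=1/630$.*

(b) *If $n$ has $v$ changes at mutual distances at least $W^3$, then $|\gamma(n)|\ll|\lambda|^v$.*

(c) *If $\chi$ is a nontrivial character of $G$ of order at most $2^V$, then $|\mathbb E\chi(a)f(a)f(\pm a+n)|\ll e^{-ck/V}$.*

*Proof.* We use the maximum absolute row sum norm, for which $M_0$ and $M_1$ have norm 1.

(a) For either digit $x$, the row $(z/2,\bar z/2)M_x$ has absolute sum $(1+|2+z|)/4\le e^{-\theta^2/30}$. Hence both rows of $M_yM_{1-y}M_x$ obey this bound. The cyclic product contains at least $\lfloor\operatorname{ch}(n)/3\rfloor$ disjoint factors of this form. Thus $|\gamma(n)|\ll e^{-\theta^2\operatorname{ch}(n)/90}$, a bound which absorbs $2^{-k}$. Now apply (4).

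(b) The rows of $M_1M_0^W$ are $(\lambda-\lambda(\bar z/2)^i,(\bar z/2)^i)$ for $i=W+1$ and $i=W$. Its norm is therefore at most $|\lambda|+2^{1-W}$. By symmetry the same holds for $M_0M_1^W$.

For each given change $j$, consider the block of $W^3$ positions starting at $j-1$. If one of the first $W$ runs from $j$ onwards has length at least $W$, the block contains one of these two factors. Otherwise it contains $W$ changes, and as in (a) its norm is at most $e^{-\theta^2}\le|\lambda|$. The blocks are disjoint, so
$$|\gamma(n)|\ll(|\lambda|+2^{1-W})^v+2^{-k}\ll|\lambda|^v.$$

(c) Since $f(-x)=\overline{f(x)}$ for $x\ne0$, both signs reduce to an addition. Up to a phase and an error $O(2^{-k})$, the expectation is again a trace. At position $j$, the active row has two entries of modulus $\frac12$. The idle row has the single nonzero entry $(1+\zeta\chi(2^j))/2$, where $\zeta\in\{1,z^2\}$ does not depend on $j$.

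Write $\chi(a)=e(ha/N)$. By (5), at least $k/V$ indices $j$ satisfy $\|2^{j+2}h/N\|\ge\frac14$, and hence $\|2^jh/N\|\ge\frac1{16}$. Note that $\chi(2^{i+1})/\chi(2^i)=\chi(2^i)$. So for such $j$, each of the pairs $\{j,j+1\}$ and $\{j+2,j+3\}$ contains a position whose idle entry has modulus at most $\cos(\pi/32)$.

Start the automaton at $j$ with either carry. The position after an active one is idle with probability $\frac12$. Hence each of the four positions, other than the first active one, is idle with probability at least $\frac18$. The product of the four matrices therefore has norm at most $1-c$. There are $\gg k/V$ disjoint such blocks. ∎

## 4. From addition to multiplication

For a measure $\nu$ on $G$, write $\hat\nu(n)=\sum_h\nu(h)e(hn/N)$. Let $\mu$ and $\nu$ be the probability measures given by the squared moduli of the Fourier coefficients of $f(a)$ and of $f(ua+t)$, respectively. Then
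$$\hat\mu(n)=\gamma(n),\qquad\hat\nu(n)=\gamma(un).$$

**Lemma 3.** *Let $\theta\ge\theta_0$, let $R=\sqrt W\,k\theta^2$, and put*
$$\Omega=\{h:\ |T(h)|\ge|\lambda|-k^{-1/3},\ \ \mathcal E(h)\le R\}.$$
*If $\nu(\Omega)$ is negligible, then so is $\varphi(\theta)$.*

*Proof.* Since $\Omega=-\Omega$, Parseval and Cauchy–Schwarz give $|\varphi|\le\nu(\Omega)^{1/2}+\mu(\Omega^c)^{1/2}$. We show that $\mu(\Omega^c)$ is negligible.

Let $m=\lceil\log^2k\rceil$. Suppose $n$ is a sum of boundedly many terms $\pm2^i$, with every $i$ at distance more than $m$ from $j$. Add these terms, and then $\pm2^j$, to $a$ one at a time. Every intermediate value is uniform. So, except with negligible probability, no carry or borrow travels $m$ positions. The weight changes caused by $n$ and by $\pm2^j$ are then determined by disjoint sets of digits of $a$. Hence
$$\gamma(n\pm2^j)=\gamma(n)\gamma(\pm1)+\text{negligible}.\tag{6}$$

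Fix $s$, and expand $\int|T-\lambda|^{2s}d\mu$ as an average over $2s$-tuples of positions. By (6), a tuple contributes negligibly if one entry is at distance more than $m$ from all the others. There are $O_s((km)^s)$ remaining tuples. By Markov's inequality,
$$\mu(|T-\lambda|>k^{-1/3})\ll_s(mk^{-1/3})^s.$$

Next expand $\int\mathcal E^sd\mu$ over $s$-tuples. Scan each tuple, keeping an entry if it is at distance more than $m$ from all entries kept so far. Bound the factors $1-\cos(2\pi2^jh/N)$ of the other entries by 2. By (6), each kept entry contributes a factor $1-\operatorname{Re}\lambda\ll\theta^2$, up to a negligible total error. Thus $\int\mathcal E^sd\mu\ll_s(k\theta^2+m)^s$, and $\mu(\mathcal E>R)\ll_sW^{-s/2}$. As $s$ is arbitrary, the lemma follows. ∎

**Lemma 4.** *Let $\nu'$ be a probability measure on $G$ such that $|\hat\nu'(2^jn)|\le\eta$ for all $j$ and all integers $0<|n|\le s2^W$. Then*
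$$\int|T|^{2s}d\nu'\le(s^2/W)^s+\eta.$$

*Proof.* $T(h)$ is the average over $j$ of $W^{-1}\sum_{0\le i<W}e(2^{j+i}h/N)$. Apply convexity and expand. It remains to bound the probability that $\sum_{l\le s}2^{i_l}=\sum_{l\le s}2^{i'_l}$ in $\mathbb Z$, for independent uniform exponents in $[0,W)$.

Fix the right side. It has at most $s$ binary ones. Normalizing the left side takes at most $s-1$ merges $2^i+2^i\to2^{i+1}$. So each $i_l$ lies at most $s-1$ places below one of these ones, which leaves at most $s^2$ choices for it. ∎

## 5. Case (A) and Theorem 2

Let $u$ be generic. For $\alpha>0$, let $Y_\alpha\in G$ be a sum of a Poisson($\alpha k$) number of independent uniform terms $\pm2^j$. Then
$$\mathbb E\,e(hY_\alpha/N)=e^{-\alpha\mathcal E(h)}.\tag{7}$$

### The range $\theta\ge W^{-1/2}$

For every fixed $s$, Lemma 2(a) lets us apply Lemma 4 to $\nu$ with $\eta\ll e^{-c_0W}$. As $|T|\ge\frac14$ on $\Omega$, Lemma 3 shows that $\varphi(\theta)$ is negligible.

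### The range $\theta_0\le\theta\le W^{-1/2}$

Put $Q(\alpha,\alpha')=\mathbb E\exp(-\alpha'\mathcal E(uY_\alpha))$. By (7), it equals $\mathbb E\,e(uY_\alpha Y'_{\alpha'}/N)$ with $Y'$ an independent copy. So $Q$ is symmetric. By (7) and Lemma 2(a),
$$\nu(\Omega)\ll\int e^{-\mathcal E/R}d\nu=\mathbb E\,\gamma(uY_{1/R})\ll Q(1/R,\,c_0\theta^2).$$
Let $\alpha\le\alpha'$ be the two arguments in increasing order, and put $M=\alpha k$. Then
$$\log^4k\ll M\le\sqrt k,\qquad\alpha'=c_0/(M\sqrt W).$$
Choose $q\in[1,4^W]$ minimizing $L=\ell(qu)$. Thus $L>W^2$.

Suppose first that $\alpha'L\ge\log^2k$. By symmetry,
$$Q\le e^{-M/2}+\mathbb P\big(|T(uY_{\alpha'})|\ge\tfrac12\big).$$
For every fixed $s$, Lemma 4 applies to the law of $uY_{\alpha'}$ with $\eta=e^{-\alpha'L}$. So $Q$ is negligible.

Now suppose that $\alpha'L<\log^2k$. Then $L\le k^{2/3}$. Put $M_1=\lfloor\min(M/2,k/L)\rfloor\gg\log^4k$. Except with negligible probability, $Y_\alpha$ has at least $M_1$ terms. Condition on all but the first $M_1$ of them.

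By (4), $\psi=\operatorname{Re}T(qu)$ lies in $[0,1-L/k]$. Each random term multiplies the expectation of $e(2^jquY_\alpha/N)$ by $\psi$. The conditional mean of $\mathcal E(quY_\alpha)$ is therefore at least $k(1-\psi^{M_1})\ge M_1L/2$.

Changing one term alters $\mathcal E(quY_\alpha)$ by at most $14L$. By the bounded differences inequality [10], $\mathcal E(quY_\alpha)\ge M_1L/4$ with probability at least $1-e^{-cM_1}$. Also $\mathcal E(qy)\le7\ell(q)\ell(y)\ll W\mathcal E(y)$. So, except with negligible probability,
$$\alpha'\mathcal E(uY_\alpha)\gg\frac{\min(ML,k)}{MW^{3/2}}\ge\sqrt W.$$
Again $Q$ is negligible. By Lemma 3, $\varphi(\theta)$ is negligible in this range.

### The range $\theta\le\theta_0$

We have $f=\cos^k(\theta/2)\sum_r(i\tan(\theta/2))^rS_r$. The $S_r$ are orthogonal on $\{0,1\}^k$. The terms with $r>D:=\lceil\log^5k\rceil$ have total squared $L^2$ norm $\mathbb P(\operatorname{Bin}(k,\sin^2(\theta/2))>D)$ there, which is negligible. Hence
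$$\varphi=\cos^{2k}(\theta/2)\sum_{r,s\le D}(i\tan(\theta/2))^{r+s}C_{r,s}+\text{negligible},\qquad C_{r,s}=\mathbb ES_r(a)S_s(b).\tag{8}$$
Here $C_{0,0}=1$, while $C_{r,0}$ and $C_{0,r}$ are $O(k^D2^{-k})$ for $r\ge1$. We claim that
$$|C_{r,s}|,\ |C_{s,r}|\ll26^r(kW^{-1/5})^s\qquad(1\le s\le r\le D).\tag{9}$$
Genericity is symmetric in $u$ and $u^{-1}$, so it suffices to treat $C_{r,s}$.

Let $|\zeta|=1/(8\pi)$ and $h_j=2^jh/N$. The mean of $e(ha/N)\sum_r\zeta^rS_r(a)$ over $\{0,1\}^k$ factors over the digits. By (4), its modulus is at most
$$\prod_j\big(|\cos\pi h_j|+|\zeta||\sin\pi h_j|\big)\le\exp\Big(-\frac{\mathcal E(h)}4+\frac18\sum_j\|h_j\|\Big)\le e^{-\mathcal E(h)/8}.$$
Cauchy's estimate gives $|\mathbb ES_r(a)e(ha/N)|\ll26^re^{-\mathcal E(h)/8}$. The error $O(k^D2^{-k})$ from passing to $G$ is absorbed, since $\mathcal E\le2k$.

In $S_s(b)$, replace $\operatorname{sq}$ by $\operatorname{sq}_H$ with $H=k^{3D}$. This changes $C_{r,s}$ by $o(1)$. Put $\Lambda=\sum|A_m|\ll\log^6k$. Then
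$$|C_{r,s}|\ll1+26^r(k\Lambda)^s\,\mathbb E\,e^{-\mathcal E(uh)/8},$$
where $h$ is a sum of $s$ independent terms $m2^j$, with $j$ uniform and $m$ of law $|A_m|/\Lambda$.

For $s=1$ the last expectation is at most $e^{-W^2/8}$. For $s\ge2$, we apply (7), then convexity, then Lemma 4, noting that $sH2^W\le4^W$. This gives the bound
$$\max_m\mathbb E|T(muY_{1/8})|^{2\lfloor s/2\rfloor}\le(s^2/W)^{\lfloor s/2\rfloor}+e^{-W^2/8}\ll W^{-s/4}.$$
This proves (9).

Insert (9) into (8) and sum the geometric series. The diagonal terms are real, and the off-diagonal terms carry an extra factor $O(\theta)$. Up to negligible errors,
$$\operatorname{Re}\varphi=\cos^{2k}(\theta/2)+O(W^{-1/6}),\qquad\operatorname{Im}\varphi=O(\theta W^{-1/6}).$$
Since $\theta_0W^{-1/6}=o(k^{-1/2})$, formula (2) yields
$$\mathbb P(Z\ge1)=\frac12-\frac{1+o(1)}{2\sqrt{\pi k}}.$$
This settles (A).

The pair $(q,qu)$ determines $u$ up to $q$ choices. So at most $2\cdot16^W(2k+1)^{W^2}\le\exp(k^{1/400})$ units are not generic. **This proves Theorem 2.**

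## 6. Structured multipliers: small $\theta$

In this section $u$ is any unit with $qu=P$, where $q$ is odd, $1\le q\le2^V$ and $\ell(P)\le V+1$. Condition on the coset of $a$ modulo $qG$. Thus
$$a=qg+a_*,\qquad b=Pg+b_*,$$
with $g$ uniform in $G$. Let $\mathbb E_*$ denote expectation on this coset. Let $\varphi_*$, $\sigma^2$ and $\kappa_3$ be the characteristic function, variance and third cumulant of $Z$ on it.

Each of $2^ja/N$ and $2^jb/N$ is uniform on a coset of a finite subgroup of $\mathbb R/\mathbb Z$ of order at least $2^{k/2}$. In particular, $\mathbb E_*Z$ is negligible.

### 6.1 Variance and skewness

In moments of order at most three, we may replace $\operatorname{sq}$ by $\operatorname{sq}_H$ with $H=k^{10}$, at total cost $o(1)$. The character $e((ha+h'b)/N)$ has mean zero on the coset unless $q(h+uh')=0$.

By (5), if $q$ annihilates a sum of at most three terms $m2^j$ with $|m|\le H$, that sum is zero. So the first three moments of each of $S_1(a)$ and $S_1(b)$ are, up to $o(1)$, their unconditioned values $0,k,0$. In particular $\sigma^2\ll k$. Put
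$$\rho=\tfrac1k\mathbb E_*S_1(a)S_1(b),\qquad\beta=\tfrac1k\mathbb E_*S_2(a)S_1(b),\qquad\beta'=\tfrac1k\mathbb E_*S_1(a)S_2(b).$$
Using $S_1^2=k+2S_2$, we obtain
$$\sigma^2=\tfrac k2(1+\rho)+o(k),\qquad\sigma^2+\tfrac13\kappa_3=\tfrac k4(2+2\rho+\beta+\beta')+o(k).\tag{10}$$

**Lemma 5.** *If $\sigma^2\ge ck$ and $\sigma^2+\kappa_3/3\ge ck$, then for some $c'>0$ depending only on $c$,*
$$\frac1{2\pi}\int_0^{k^{-1/10}}\big(\cot(\theta/2)\operatorname{Im}\varphi_*-\operatorname{Re}\varphi_*\big)\,d\theta\le-\frac{c'}{\sqrt k}.$$

*Proof.* We use the following theorem of Féray, Méliot and Nikeghbali [5]. If $n$ random variables bounded by 1 have a dependency graph of maximum degree less than $\Delta$, the cumulants of their sum satisfy $|\kappa_r|\le2^{r-1}r^{r-2}n\Delta^{r-1}$.

Replace $g$ by $k$ independent bits. Write $q$ and $P$ with at most $V+1$ signed digits each. In the resulting expressions for $2^ja/N$ and $2^jb/N$, truncate each $2^ig/N\bmod1$ to $W$ bits. These points move by $O(V2^{-W})$, so $Z$ changes only with negligible probability.

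Each of the $2k$ summands of $Z$ now depends on $O(VW)$ bits, and each bit affects $O(VW)$ summands. We may therefore take $\Delta\ll W^{16}\le k^{0.016}$. For $\theta\le k^{-1/10}$ the cumulant series converges, and
$$\varphi_*=\exp\big(-\sigma^2\theta^2/2-i\kappa_3\theta^3/6+O(k\Delta^3\theta^4)\big)+\text{negligible},\qquad\kappa_3\ll k\Delta^2.$$
Treating $\theta\le\theta_0$ and $\theta>\theta_0$ separately gives
$$\varphi_*=e^{-\sigma^2\theta^2/2}\big(1-i\kappa_3\theta^3/6\big)+O(k^{-0.9}).$$
The integral therefore equals
$$-\frac{\sigma^2+\kappa_3/3}{2\sqrt{2\pi}\,\sigma^3}+o(k^{-1/2}).\qquad∎$$

### 6.2 The moments in case (B)

A contribution to $\rho$ requires $q(um2^j+n2^i)=0$ with $m,n$ odd and $|m|,|n|\le H$. This would make $u$ rational. Hence $\rho=o(1)$.

Fix $j$. A contribution to $\mathbb E_*S_2(a)X_j(b)$ requires
$$q\,(um2^j+n2^i+n'2^{i'})=0,\qquad i\ne i',$$
with $m,n,n'$ odd and of absolute value at most $H$. The distance from $i$ to $i'$ exceeds $W^2$, since otherwise $u$ would be rational.

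Given two such solutions, eliminate $u$. By (5),
$$m_2\big(n_12^{i_1}+n_1'2^{i_1'}\big)-m_1\big(n_22^{i_2}+n_2'2^{i_2'}\big)=0.$$
By Lemma 1, each $W$-cluster of these four terms sums to zero, so none is a singleton. The two terms of one solution lie in different clusters. Hence there are two clusters, each containing one term from each solution. All coefficients are odd, so after relabelling $i_1=i_2$ and $i_1'=i_2'$, and the two vectors $(m,n,n')$ are proportional.

All solutions thus have the same positions, and their coefficient vectors are odd multiples of one integer vector with nonzero entries. Consequently
$$|\beta|\le\sum_{v\in\mathbb Z\text{ odd}}\Big(\frac2{\pi|v|}\Big)^3+o(1)<0.6.$$
The same argument with $u^{-1}$ gives $|\beta'|<0.6$. By (10), **Lemma 5 applies to every coset in case (B).**

### 6.3 The moments for rational multipliers

For odd $p$, define
$$I_i=\int_0^1\operatorname{sq}(\xi)\operatorname{sq}(2^i\xi)\operatorname{sq}(p\xi+\omega)\,d\xi,\qquad B_p(\omega)=\sum_{i\ge1}I_i.$$
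Convergence is shown in (13) below. We have $B_{-p}=B_p$ and $B_p(-\omega)=B_p(\omega+\frac12)=-B_p(\omega)$.

**Lemma 6.** *The function $B_1$ is continuous, $B_1(0)=0$, and*
$$|B_1(\omega)-4\operatorname{tri}(\omega+\tfrac14)|\le\tfrac23.\tag{11}$$
*For positive odd $p,q$ with $(p,q)\ne(1,1)$, and for all $\omega$,*
$$\frac{2\,|1-4\|\omega\||}{pq}+\frac{|B_p(\omega)|}q+\frac{|B_q(\omega)|}p\le\frac{59}{30}.\tag{12}$$

*Proof.* For $0\le\omega\le\frac12$, direct integration gives $B_1(\omega)=4\sum_{i\ge1}2^{-i}\|2^i\omega\|$. Since $\|x\|+\frac12\|2x\|\le\frac12$, we have the classical bound $\sum_{i\ge0}2^{-i}\|2^ix\|\le\frac23$ for Takagi's function.

Separating the first term of $B_1$ proves (11). Separating the first two terms gives $B_1(\omega)\le8\omega+\frac13$ on $[0,\frac14]$. By symmetry, for all $\omega$,
$$|B_1(\omega)|+2\,|1-4\|\omega\||\le\tfrac73.$$

We next show that
$$|I_i|\le\min\Big(\frac{2^i}{2p},\ \frac{(p+1)^2}{2p\,2^i}\Big).\tag{13}$$
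Note that $|\operatorname{tri}(x)|=\frac18-\frac12\operatorname{tri}(2x)$. So $|\operatorname{tri}|$ has mean $\frac18$ on any finite set invariant under translation by $\frac14$. By (1), its sum over $p$ equally spaced points is at most $\frac p8+\frac1{8p}$.

Integrate by parts, using the primitive of $\operatorname{sq}(p\xi+\omega)$. The remaining factor has jumps of size at most 2 at the points $l/2^{i+1}$. Hence $|I_i|\le\frac2p\cdot\frac{2^{i+1}}8$.

Alternatively, use the primitive of $\operatorname{sq}(2^i\xi)$. The remaining factor can jump only at $0$, at $\frac12$, and at $2p$ equally spaced points. Hence
$$|I_i|\le2^{1-i}\Big(\frac12+2\Big(\frac p8+\frac1{8p}\Big)\Big).$$
This proves (13).

Choose $J$ with $2^J\le p+1<2^{J+1}$. Use the first bound for $i\le J$ and the second for $i>J$. Since $1/x+x/2\le\frac32$ on $[1,2]$,
$$|B_p|\le\frac{2^J-1}p+\frac{(p+1)^2}{2p\,2^J}\le\frac32+\frac1{2p}.$$
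For $p=5$ the middle expression equals $\frac32$.

For $p=3$ we need a better bound. The integrand has period $\frac12$. In $(0,\frac12)$, the function $\operatorname{sq}(3\xi+\omega)$ jumps only at $\frac1{12}+y$, $\frac14+y$ and $\frac5{12}+y$, for some $|y|\le\frac1{12}$. With a sign independent of $i$, integration by parts gives
$$\pm I_i=2^{2-i}\Big(\big\|2^i(\tfrac1{12}+y)\big\|-\big\|2^i(\tfrac14+y)\big\|+\big\|2^i(\tfrac5{12}+y)\big\|\Big).$$
With $x=4|y|$, this yields $\pm(I_1+I_2)=\|\frac13+x\|-x\in[0,\frac13]$. By (13), the other terms total at most $\frac23$ in absolute value. So $|B_3|\le1$.

If $q=1$, the left side of (12) is at most $|B_p|+\frac7{3p}$. This is at most $\frac{16}9$ for $p=3$, at most $\frac{59}{30}$ for $p=5$, and at most $\frac{40}{21}$ for $p\ge7$. The case $p=1$ is symmetric. If $p,q\ge3$, the left side is at most $\frac29+\frac23\cdot\frac53=\frac43$. ∎

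**Lemma 7.** *Suppose $P=p$ is an odd integer with $|p|\le2^V$. Write $p/q=p_0/q_0$ in lowest terms, with $q_0>0$. Put $\omega_j=2^j(q_0b_*-p_0a_*)/N$. Then, up to $o(1)$,*
$$\rho=\frac1k\sum_j\frac{1-4\|\omega_j\|}{p_0q_0},\qquad\beta=\frac1k\sum_j\frac{B_{p_0}(\omega_j)}{q_0},\qquad\beta'=-\frac1k\sum_j\frac{B_{q_0}(\omega_j)}{p_0}.$$

*Proof.* Consider $\mathbb E_*X_{j+i}(a)X_{j+i'}(a)X_j(b)$ with $i\ne i'$. After the Fejér approximation, a contribution requires $qn2^i+qn'2^{i'}+pm=0$ in $G$. By Lemma 1, the three terms form a single $2V$-cluster. We may therefore restrict to $-4V\le i<i'\le4V$.

For these indices, the product of the three square waves is a function of $\xi=2^{j-4V}g/N$ with $O(2^{9V})$ jumps. Up to a negligible error, its mean is its integral over $\mathbb R/\mathbb Z$. After translating $\xi$ and removing $\gcd(p,q)$, this integral becomes
$$\int_0^1\operatorname{sq}(2^{4V+i}q_0\xi)\,\operatorname{sq}(2^{4V+i'}q_0\xi)\,\operatorname{sq}(2^{4V}p_0\xi+\tau)\,d\xi,\qquad q_0\tau\equiv\omega_j\pmod1.$$
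If the minimum of $i,i',0$ is attained only once, a dyadic translation of $\xi$ reverses exactly one sign, so the integral vanishes. Only $i=0<i'$ remains.

In that case, substitute $2^{4V}\xi\to\xi$ and average over $\xi\to\xi+l/q_0$ using (1). The result is
$$\frac1{q_0}\int_0^1\operatorname{sq}(\xi)\operatorname{sq}(2^{i'}\xi)\operatorname{sq}(p_0\xi+\omega_j)\,d\xi.$$
Summing over $i'$ gives the formula for $\beta$, since the tail $i'>4V$ is negligible by (13). Exchanging $a$ and $b$ gives the formula for $\beta'$.

The same argument with two factors, using (1) twice, gives the formula for $\rho$, because $\int_0^1\operatorname{sq}(\xi)\operatorname{sq}(\xi+\omega)\,d\xi=1-4\|\omega\|$. ∎

In case (C), Lemmas 6 and 7 give $|\rho|\le\frac13+o(1)$ and $2+2\rho+\beta+\beta'\ge\frac1{30}-o(1)$. By (10), **Lemma 5 applies to every coset in case (C).**

## 7. Completion of cases (B) and (C)

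The function $\varphi$ is the average of $\varphi_*$ over the cosets. By (2) and Lemma 5, it remains to show that $\varphi(\theta)$ is negligible for $\theta\ge k^{-1/10}$.

Let $s=\lfloor k^{1/4}\rfloor$, and let $j_1,\dots,j_{2s}$ be independent uniform positions. Put
$$n=\sum_{l\le s}2^{j_l}-\sum_{l>s}2^{j_l},\qquad y=un.$$
Then $\int|T|^{2s}d\nu=\mathbb E\gamma(y)$. By (3), with $P=qu$,
$$\sum_{j\text{ a change of }y}\pm q2^j-Pn=0.\tag{14}$$

In each case we define when two indices $l,l'$ *conflict*. This event depends only on $j_l-j_{l'}$ and has probability $O(W^{14}/k)$. Let $v$ be the number of indices in no conflict. We shall prove
$$|\gamma(y)|\ll|\lambda|^{2v}.\tag{15}$$

*Case (B).* Write $P$ with at most $W^2$ signed digits. Split these into $W^4$-clusters, and discard the clusters whose sum is zero. Each remaining cluster spans an arc of length at most $W^6$. At least two remain, because $P\ne0$ and $u$ is not rational.

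Say that $l,l'$ conflict if one of these arcs shifted by $j_l$ comes within distance $W^4$ of one shifted by $j_{l'}$.

Suppose $l$ is in no conflict. Then $y$ has a change within distance $3W$ of each arc shifted by $j_l$. Otherwise Lemma 1, applied to (14) with $m=3W$, would make that cluster sum to zero. Thus $y$ has $2v$ changes at mutual distances at least $W^3$. Lemma 2(b) gives (15).

*Case (C).* Say that $l,l'$ conflict if $j_l$ and $j_{l'}$ are within distance $V^2$.

Suppose $l$ is in no conflict. On each side of $j_l$, take $W$ consecutive blocks of $2V$ positions. If both sides had a block containing no change of $y$, then Lemma 1, applied to (14) with $m=2V$, would give $p\in q\,\mathbb Z[1/2]$. This is impossible, since $q$ is odd and $0<|p|<q$.

Hence $y$ has at least $W$ changes within distance $2VW$ of $j_l$. It follows that $\mathcal E(y)\ge Wv$. Lemma 2(a) and $|\lambda|\ge e^{-\theta^2}$ give (15).

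*Conclusion.* If $2s-v=x$, the conflict graph contains a forest with $\lceil x/2\rceil$ edges. The differences $j_l-j_{l'}$ along the edges of a fixed forest are independent. A union bound gives
$$\mathbb P(2s-v=x)\le\big(O(s^2W^{14}/k)\big)^{\lceil x/2\rceil}\le k^{-x/6}.$$
Since $|\lambda|\ge\frac13$, estimate (15) yields
$$\int|T|^{2s}d\nu\ll|\lambda|^{4s}\sum_{x\ge0}9^xk^{-x/6}\ll|\lambda|^{4s}.$$
On $\Omega$ we have $|T|^{2s}\gg|\lambda|^{2s}$, because $sk^{-1/3}\to0$. Therefore
$$\nu(\Omega)\ll|\lambda|^{2s}\le e^{-s\theta^2/5},$$
which is negligible for $\theta\ge k^{-1/10}$. Lemma 3 completes cases (B) and (C).

## 8. Case (D)

Here $b=\varepsilon a+t+\delta a$. Split according to the value $\eta=\delta a$ in the additive subgroup $\langle\delta\rangle$. Expand the indicator of $\delta a=\eta$ in characters of this subgroup. By Lemma 2(c), the nontrivial characters contribute $O(2^Ve^{-ck/V})$ to $\varphi$, which is negligible. So (2) gives
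$$\frac{\mathcal N(u,t)}N=\frac1d\sum_{\eta\in\langle\delta\rangle}\frac{\mathcal N(\varepsilon,t+\eta)}N+O(k^{-2}).\tag{16}$$
It suffices to show that every term is at most $\frac12+O(2^{-k})$, and that a fixed positive proportion of the terms are at most $\frac12-c/\sqrt k$. Write $n=t+\eta$. From now on $Z$ refers to $b=\varepsilon a+n$.

### The sign $\varepsilon=1$

Condition on the carry sequence in the addition $a+n$. Active positions contribute 0 to $Z=\sum_j(1-a_j-b_j)$, and idle positions contribute independent uniform signs. Hence, up to errors $O(2^{-k})$,
$$\mathbb P(Z\ge1)=\tfrac12-\tfrac12\mathbb P(Z=0),\qquad\mathbb P(Z=0)\ge ck^{-1/2}\,\mathbb P(Z\text{ even}).$$
By (5), all but at most one of the $d\ge3$ values of $n$ satisfy $\ell(n)\ge k/(14V)$. For these values, Lemma 2(a) at $\theta=\pi$ gives $\mathbb E(-1)^Z=o(1)$. Thus $\mathbb P(Z\text{ even})=\frac12+o(1)$, and both requirements hold.

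### The sign $\varepsilon=-1$

The first requirement is the Tu–Deng theorem. For the second, apply (10) and Lemma 7 with $q=1$ and $p=-1$. Put $\omega_j=2^jn/N$ and $F(\omega)=8\|\omega\|+2B_1(\omega)$. Then
$$\sigma^2=2\sum_j\|\omega_j\|+o(k),\qquad\sigma^2+\tfrac13\kappa_3=\tfrac14\sum_jF(\omega_j)+o(k).$$
By (11), we have $F\le8$ and
$$F(\omega)\ge\tfrac23+8\operatorname{tri}(\omega)+8\operatorname{tri}(\omega+\tfrac14).$$
As $\eta$ varies, each $\omega_j$ runs through a coset of $\frac1d\mathbb Z/\mathbb Z$. By (1), the mean of $F$ on such a coset is at least $\frac23-\frac4{d^2}\ge\frac29$. Hence $\sum_jF(\omega_j)\ge k/9$ for a proportion at least $\frac1{72}$ of the $\eta$.

Fix such an $\eta$. Since $F$ is continuous and $F(0)=0$, we have $F(\omega)\le\frac1{18}+O(\|\omega\|)$. Thus $\sum_j\|\omega_j\|\gg k$, and Lemma 5 applies.

Moreover, $\mathcal E(n)\gg k$ by (4). The characteristic function of $Z$ is $\gamma(n)+O(2^{-k})$, which is negligible for $\theta\ge k^{-1/10}$ by Lemma 2(a). Formula (2) now gives $\mathbb P(Z\ge1)\le\frac12-c/\sqrt k$.

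By (16), this settles case (D). The inequality of Theorem 1 is now proved in all four cases. Together with the known results for $u=\pm2^j$, it gives the conjecture for all $k\ge k_0$. ∎
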